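\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\J}{\mathcal{J}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\peak}{\mathrm{peak}}
\newcommand{\ls}{\textsc{LS}}
\newcommand{\redf}{\textsc{R-EDF}}
\newcommand{\dt}{\,\mathrm{d}t}

\title{Energy-Efficient Scheduling on Parallel Processors\\ with a Single-Exponential Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online speed scaling with deadlines, a processor that runs at speed $s$ consumes power $s^\alpha$, and the scheduler must finish every job on time with as little energy as possible. On one processor, the optimal competitive ratio is known to be $2^{\Theta(\alpha)}$. On parallel processors, the best known ratio has been $\alpha^\alpha$ since 2011, even when the processors are identical and jobs may migrate between them.

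In this paper, we show that the optimal competitive ratio on parallel processors is also $2^{\Theta(\alpha)}$. Our main algorithm is deterministic, assigns each job irrevocably to a processor when it arrives, and allows every processor to have its own power function. It is $2^{O(\alpha)}$-competitive against an optimum that may migrate jobs. It builds on an idea that Balkanski, Perivier, Stein and Wei used for scheduling with predictions: open a new schedule when an offline optimum for the jobs seen so far crosses a threshold, and run the schedules together by adding their speeds. For identical processors with migration, we give a second algorithm with ratio $O(\alpha\cdot 3.8^\alpha)$, which is below $\alpha^\alpha$ for all $\alpha\ge 7$.
\end{abstract}

\section{Introduction}

A computing cluster can save energy by slowing down its processors whenever its deadlines allow. Yao, Demers and Shenker~\cite{YDS} introduced the standard model of this decision. Jobs arrive over time, each with an amount of work and a deadline, and running at speed $s$ costs power $s^\alpha$ for a constant $\alpha>1$. Since power is convex in speed, a scheduler that does not know the future loses energy both when it works too early and when it works too late.

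For one processor, the growth of this loss with $\alpha$ is known. The two algorithms proposed in~\cite{YDS} have competitive ratios $\alpha^{\Theta(\alpha)}$. Bansal, Kimbrel and Pruhs~\cite{BKP} reduced the ratio to $2(\frac{\alpha}{\alpha-1})^\alpha e^\alpha$, and Bansal, Chan, Katz and Pruhs~\cite{BCKP} proved a lower bound of $e^{\alpha-1}/\alpha$.

This improvement has not been carried over to parallel processors, where a job cannot run on two processors at once. Albers, Antoniadis and Greiner~\cite{AAG} obtained the ratio $\alpha^\alpha$ for identical processors with migration. Without migration, or with processors of different types, the known bounds for general instances also grow like $\alpha^{\Theta(\alpha)}$ or depend on the input. To our knowledge, it has been open in each of these models whether a ratio of $c^\alpha$ is possible for an absolute constant $c$. Equivalently, can an online scheduler stay within a constant factor of the optimal $L_\alpha$ norm of the speeds, uniformly in $\alpha$ and in the number of processors?

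In this paper, we answer this question positively in all of these models. We start from the two-phase algorithm of Balkanski, Perivier, Stein and Wei~\cite{BPSW} for a single processor with predictions. Their algorithm follows one schedule until the offline cost of the released jobs exceeds a threshold derived from the prediction. It then starts a second schedule and adds the speeds of the two. We have no prediction, so we use an infinite geometric sequence of thresholds and add the speeds of all the resulting schedules.

\subsection{Our results}

There are $m$ processors, and processor $i$ has a convex power function $P_i$ that grows at most like $s^\alpha$. For example, $P_i(s)=a_is^{\alpha_i}$ with $a_i>0$ and $1<\alpha_i\le\alpha$. We assume $\alpha\ge2$. All our guarantees are relative to the offline optimum with migration, and none depends on $m$. Table~\ref{tab} compares them with earlier bounds.

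\paragraph{A single-exponential ratio without migration.} Our main result is a deterministic $288^\alpha$-competitive algorithm for heterogeneous processors that dispatches every job on arrival and never moves it (Theorem~\ref{thm:main}). The single-processor lower bound $e^{\alpha-1}/\alpha$ holds for every $m$ (Appendix~\ref{app:lower}). Hence the optimal ratio is $2^{\Theta(\alpha)}$ for identical and for heterogeneous processors, with or without migration, and with or without randomization (Corollary~\ref{cor:main}).

\paragraph{Extension to a smaller base with migration.} For identical processors with migration, we give a deterministic algorithm with ratio at most $4(\alpha+11)\cdot3.8^\alpha$ (Theorem~\ref{thm:mig}). The base of the optimal ratio in this model therefore lies between $e$ and $3.8$. We do not determine the exact base, and we do not improve the known bounds for small exponents such as $\alpha=3$.

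\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Model & Previous results & Our results\\ \hline\hline
Identical, with migration & $\alpha^\alpha$ \cite{AAG} & $4(\alpha+11)\cdot 3.8^\alpha$\\ \hline
Identical, without migration & $O(B_{\lceil\alpha\rceil}\,e^\alpha)$, randomized \cite{GNS} & $288^\alpha$\\
 & $O_\alpha(\log^\alpha\Delta)$, deterministic \cite{BW} & \\ \hline
Heterogeneous & $O(2^\alpha\alpha^\alpha)$, with migration \cite{ABLLS} & $288^\alpha$, without migration\\ \hline
\end{tabular}
\caption{Competitive ratios on $m$ processors. Here $B_n=n^{(1-o(1))n}$ is the $n$th Bell number and $\Delta$ is the ratio of the largest to the smallest job size. The lower bound in every row is $e^{\alpha-1}/\alpha$.}
\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Speed scaling on parallel processors.} Albers, M\"uller and Schmelzer~\cite{AMS} studied the model without migration and obtained ratios $\alpha^{O(\alpha)}$ for unit-size jobs and for agreeable deadlines. For general jobs, Greiner, Nonner and Souza~\cite{GNS} dispatch at random, and Bell and Wong~\cite{BW} dispatch by round robin within classes of similar size and density. Our dispatching rule is a weighted form of the classified round robin of~\cite{AMS,BW}, with a new analysis. With migration, the two algorithms of~\cite{YDS} were extended to identical processors in~\cite{AAG}, and one of them to heterogeneous processors in~\cite{ABLLS}. The primal-dual method of Gupta, Krishnaswamy and Pruhs~\cite{GKP} also gives $\alpha^\alpha$ on identical processors, as shown by Kling and Pietrzyk~\cite{KP}.

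\paragraph{Deadline scheduling and load balancing.} If an instance is known to be feasible on identical unit-speed machines, it can be scheduled online at speed $2-1/m$ with migration~\cite{PSTW} and at speed $3+2\sqrt2$ without~\cite{CLT}. These results control the maximum speed, whereas energy depends on the speed of every processor at every time. Offline results on removing migration include~\cite{DK,MZ}. For load balancing on related machines, Aspnes et al.~\cite{AAFPW} combine doubling with a preference for slow machines. Im, Kell, Panigrahi and Shadloo~\cite{IKPS} obtain a constant ratio for every $\ell_q$ norm by forming groups of machines with geometrically growing capacity. We use both ideas. The scalar load balancing problem of~\cite{IKPS} is the case of our problem in which all jobs have the same window and all processors have the same exponent.

\paragraph{Learning-augmented speed scaling.} Bamas et al.~\cite{BMRS} add an online schedule to a schedule computed from a prediction. Balkanski et al.~\cite{BPSW} introduce the threshold that decides when the second schedule starts, and bound the cost of a sum of two schedules for general objectives. Both papers treat one processor.

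\section{Preliminaries}

An instance is a finite set $\J$ of jobs. Job $j$ has a release time $r_j\ge0$, a deadline $d_j>r_j$ and a size $p_j>0$. Its \emph{window} is $I_j=[r_j,d_j]$ and its \emph{density} is $\delta_j=p_j/|I_j|$. A job is revealed at its release time, and jobs with equal release times are revealed one by one. For $X\subseteq\J$, let $p(X)$ be the total size of $X$, and let $w(X,I)$ be the total size of the jobs of $X$ whose windows lie in the interval $I$.

A schedule specifies the speed $s_i(t)$ of each processor $i$ and the job it runs. Preemption is allowed, but no job runs on two processors at the same time. A schedule is \emph{feasible} if every job $j$ receives $p_j$ units of work during $I_j$. A \emph{partial} schedule obeys the same rules but may leave work undone. The energy of a schedule $S$ is $E(S)=\sum_i\int P_i(s_i(t))\dt$. We write $\OPT$ for the minimum energy of a feasible schedule with migration, and $s_i^*(t)$ for the speeds in such a schedule.

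\paragraph{Power functions.} The \emph{price} of speed $s>0$ on processor $i$ is $\pi_i(s)=P_i(s)/s$, the energy spent per unit of work. We assume that $P_i$ is convex, that $P_i(0)=0$, that $\pi_i(s)$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$, and that
\begin{equation}\label{eq:growth}
P_i(cs)\le c^\alpha P_i(s)\qquad\text{for all }c\ge1,\ s\ge0.
\end{equation}
We call such a function \emph{$\alpha$-bounded}. Its price is positive, continuous and nondecreasing. The processors are \emph{identical} if $P_i(s)=s^\alpha$ for all $i$.

\paragraph{One processor.} We use a standard fact about the earliest deadline first rule (EDF); see~\cite{Horn,BKP}. On one processor with speed function $s(t)$, EDF finishes a set $X$ on time if and only if $w(X,I)\le\int_I s(t)\dt$ for every interval $I$. In particular, the smallest constant speed that suffices for $X$ offline is
\[
\peak(X)=\max_I \frac{w(X,I)}{|I|}.
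\]
It also follows that we may let a processor share its speed among several jobs, since EDF at the same total speed meets the same deadlines.

\paragraph{Performance metrics.} An online algorithm is $\gamma$-competitive if it always produces a feasible schedule of energy at most $\gamma\cdot\OPT$. It has \emph{immediate dispatch} if it assigns each job to a processor before the next job is revealed and runs the job only there.

\section{The Algorithm}

This section presents the algorithm for heterogeneous processors and proves that it is $2^{O(\alpha)}$-competitive. Its building block is a schedule in which every processor has a fixed speed and some jobs are rejected.

\paragraph{The processors cannot simply be pooled.} One might run the algorithm of~\cite{BKP} on a single processor that stands for all $m$ processors. Its schedule may concentrate all of its speed on one job, and copying such a step to $m$ identical processors costs $m^{\alpha-1}$ times as much as spreading the speed evenly. We therefore pool a set of processors only for jobs that each of them could handle alone, up to a constant factor in speed.

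\subsection{Description of the algorithm}

The algorithm, called Level Superposition (\ls), has one \emph{level} for each integer $k$. Level $k$ has price $\mu_k=2^{(\alpha-1)k}$, and the \emph{capacity} of processor $i$ at this level is
\[
c_{i,k}=\max\{s>0:\pi_i(s)\le\mu_k\}.
\]
By~\eqref{eq:growth}, $\pi_i(2s)\le2^{\alpha-1}\pi_i(s)$. Together with the continuity of $\pi_i$, this gives
\begin{equation}\label{eq:cap}
P_i(c_{i,k})=\mu_k\,c_{i,k}\qquad\text{and}\qquad c_{i,k+1}\ge2c_{i,k}.
\end{equation}

\paragraph{Groups and types.} Fix a level $k$ and omit it from the notation. Renumber the processors at this level so that $c_1\ge\dots\ge c_m$, and let $C(n)=c_1+\dots+c_n$. Put $n_0=0$ and $n_1=1$. For $g\ge1$, let $n_{g+1}$ be the smallest $n\le m$ with $C(n)\ge2C(n_g)$, if there is one. \emph{Group} $g$ is $G_g=\{n_{g-1}+1,\dots,n_g\}$, and its total capacity $\Gamma_g$ is at least $C(n_g)/2$. Processors after the last group are not used at this level.

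Processor $i$ is \emph{eligible} for job $j$ if $c_i\ge\delta_j/2$. If $j$ has an eligible processor, its \emph{type} is the largest $g$ such that processor $n_g$ is eligible. Types have two properties:
\begin{itemize}
\item[(T1)] Every processor of $G_g$ is eligible for every job of type $g$.
\item[(T2)] The processors that are eligible for some job of type $g$ have total capacity at most $4\Gamma_g$.
\end{itemize}
For (T2), note that these processors form a prefix $\{1,\dots,n\}$, and that either $n<n_{g+1}$ or $n_{g+1}$ does not exist. In both cases $C(n)<2C(n_g)\le4\Gamma_g$.

\paragraph{Acceptance and dispatch.} Level $k$ keeps the set $A_{k,g}$ of jobs of type $g$ that it has accepted. It accepts a new job of that type if the offline optimum $\peak(A_{k,g}\cup\{j\})$ is at most the threshold $9\Gamma_{k,g}$. Otherwise the job moves to the next level. The \emph{class} of job $j$ is $(\lfloor\log_2p_j\rfloor,\lfloor\log_2|I_j|\rfloor)$. Accepted jobs of the same type and class are dealt out to the processors of the group in proportion to their capacities. Algorithm~\ref{alg} gives the details. All sets $A_{k,g}$ start empty and all counters $N_{k,Q,i}$ start at zero.

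\begin{algorithm}[H]
\caption{Level Superposition (\ls)}\label{alg}
\textbf{Input:} $\alpha$-bounded power functions $P_1,\dots,P_m$; jobs revealed online.
\begin{algorithmic}[1]
\STATE \textbf{for} each arriving job $j$, of class $Q$, \textbf{do}
\STATE \quad $k\leftarrow$ the lowest level at which $j$ has an eligible processor; $g\leftarrow$ its type at level $k$
\STATE \quad \textbf{while} $\peak(A_{k,g}\cup\{j\})>9\Gamma_{k,g}$ \textbf{do}
\STATE \quad\quad $k\leftarrow k+1$; $g\leftarrow$ the type of $j$ at level $k$
\STATE \quad add $j$ to $A_{k,g}$
\STATE \quad $i\leftarrow$ a processor of $G_{k,g}$ that minimizes $(N_{k,Q,i}+1)/c_{i,k}$
\STATE \quad assign $j$ to processor $i$ at level $k$ and increase $N_{k,Q,i}$ by one
\STATE \textbf{at} each time $t$, \textbf{for} each processor $i$ \textbf{do}
\STATE \quad $s_{i,k}(t)\leftarrow 72c_{i,k}$ if a job assigned to $i$ at level $k$ is unfinished, and $0$ otherwise
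\STATE \quad run at speed $\sum_ks_{i,k}(t)$, and spend $s_{i,k}(t)$ on the level-$k$ jobs in EDF order
\end{algorithmic}
\end{algorithm}

The level in Line 2 exists by~\eqref{eq:cap}, and eligibility persists at higher levels. The loop in Line 3 stops at the latest at a level that has not accepted any job yet, because there $\peak(\{j\})=\delta_j\le2\Gamma_{k,g}$ by (T1).

\subsection{Analysis of the algorithm}

Let $W_k$ be the total size of the jobs accepted at level $k$, and let $R_k$ be the set of jobs accepted at levels above $k$. We bound the energy of \ls\ in terms of the $W_k$, and then charge $R_k$ to the work that the optimum performs at prices above $\mu_k$. The proofs of Lemmas~\ref{lem:sum} and~\ref{lem:feas} are in Appendix~\ref{app:missing}.

The first lemma bounds the cost of adding the schedules of all levels. It plays the role of the bound on a sum of two schedules in~\cite{BPSW}.

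\begin{lemma}\label{lem:sum}
The schedule $S$ of \ls\ satisfies $E(S)\le2^\alpha\,72^{\alpha-1}\sum_k\mu_kW_k$.
\end{lemma}

The second lemma shows that all deadlines are met. Round robin can give a processor more than its share of every class, and the number of classes is unbounded. However, the excess is geometrically decreasing in both coordinates of the class, so it sums to a constant.

\begin{lemma}\label{lem:feas}
The set $X$ of jobs assigned to processor $i$ at level $k$ satisfies $\peak(X)\le72c_{i,k}$.
\end{lemma}

We next show that a level rejects little more work than any schedule with its capacities must leave undone.

\begin{lemma}\label{lem:reject}
Let $S'$ be a partial schedule of $\J$, with migration, in which each processor $i$ has speed at most $c_{i,k}$. Then $S'$ leaves at least $p(R_k)/18$ units of work undone.
\end{lemma}

\begin{proof}
We omit $k$ from the notation. A job runs on one processor at a time, so the processors that are not eligible for $j$ perform at most $|I_j|\delta_j/2=p_j/2$ units of its work. In particular, $S'$ leaves undone at least half of each job that has no eligible processor. Every other job of $R_k$ has a type and failed the test in Line 3 at this level. Different types are disjoint sets of jobs, so it suffices to prove the bound for each type separately.

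Fix a type $g$ with at least one rejected job. Let $R$ be its rejected jobs, $A$ its final set of accepted jobs, and $\Gamma=\Gamma_g$. We have $\peak(A)\le9\Gamma$. When $j\in R$ was tested, adding it violated the threshold on some interval $L_j$. This interval contains $I_j$, since the accepted jobs alone satisfied the threshold. The accepted set only grows, so
\[
w(A,L_j)+p_j>9\Gamma|L_j|.
\]
Let $U=\bigcup_{j\in R}L_j$. Choose a minimal subfamily $L^1,\dots,L^n$ of these intervals that covers $U$, and let $j_1,\dots,j_n$ be the corresponding distinct jobs of $R$. No chosen interval contains another, so we can order them so that both their left and their right endpoints increase. The chosen intervals that contain a given point, or a given window, then have consecutive indices.

Let $X$ consist of $R$ and of the jobs of $A$ whose windows lie in some $L^l$. The property of consecutive indices gives the first and last steps of
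\begin{align*}
p(X)&=p(R)+\sum_{l=1}^nw(A,L^l)-\sum_{l=1}^{n-1}w(A,L^l\cap L^{l+1})\\
&\ge\sum_{l=1}^n\bigl(w(A,L^l)+p_{j_l}\bigr)-9\Gamma\sum_{l=1}^{n-1}|L^l\cap L^{l+1}|\\
&\ge9\Gamma\Bigl(\sum_{l=1}^n|L^l|-\sum_{l=1}^{n-1}|L^l\cap L^{l+1}|\Bigr)=9\Gamma|U|.
\end{align*}
All jobs of $X$ have type $g$ and windows inside $U$. By (T2), $S'$ performs at most $4\Gamma|U|\le\frac49p(X)$ units of their work on eligible processors. It performs at most $\frac12p(X)$ units on ineligible processors. The work left undone on $X$ is therefore at least $p(X)/18\ge p(R)/18$.
\end{proof}

Applying this lemma to the optimal schedule, with its speeds truncated, gives a lower bound on $\OPT$.

\begin{lemma}\label{lem:opt}
$\sum_k\mu_k\,p(R_k)\le36\,\OPT$.
\end{lemma}

\begin{proof}
Replace each speed $s_i^*(t)$ of the optimal schedule by $\min\{s_i^*(t),c_{i,k}\}$, and keep the same jobs on the same processors. By Lemma~\ref{lem:reject},
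\[
p(R_k)\le18\sum_i\int\max\{s_i^*(t)-c_{i,k},0\}\dt.
\]
If $s>c_{i,k}$, then $\mu_k<\pi_i(s)$. Consecutive values of $\mu_k$ differ by a factor $2^{\alpha-1}\ge2$, so for every $s>0$,
\[
\sum_k\mu_k\max\{s-c_{i,k},0\}\le s\sum_{k:\,\mu_k<\pi_i(s)}\mu_k\le2s\,\pi_i(s)=2P_i(s).
\]
Multiplying the first inequality by $\mu_k$ and summing over $k$ proves the lemma.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $\alpha\ge2$ and any number of processors with $\alpha$-bounded power functions, \ls\ is a deterministic $288^\alpha$-competitive algorithm with immediate dispatch.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:feas}, EDF at speed $72c_{i,k}$ finishes the level-$k$ jobs of processor $i$ on time, so the schedule $S$ is feasible. Since $W_k\le p(R_{k-1})$ and $\mu_k=2^{\alpha-1}\mu_{k-1}$, Lemmas~\ref{lem:sum} and~\ref{lem:opt} give
\[
E(S)\le2^\alpha\,72^{\alpha-1}\,2^{\alpha-1}\sum_k\mu_k\,p(R_k)\le2^\alpha\,72^{\alpha-1}\,2^{\alpha-1}\cdot36\,\OPT=\tfrac14\,288^\alpha\,\OPT.\qedhere
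\]
\end{proof}

The lower bound of Proposition~\ref{prop:lower} then determines the order of growth.

\begin{corollary}\label{cor:main}
For every $m\ge1$, the optimal competitive ratio on $m$ identical processors lies between $e^{\alpha-1}/\alpha$ and $288^\alpha$. So does its worst case over all systems of $m$ processors with $\alpha$-bounded power functions. Both statements hold with or without migration, and for deterministic or randomized algorithms.
\end{corollary}

\subsection{Results for well-studied special cases}

\paragraph{Identical processors.} Here $c_{i,k}=2^k$, so \ls\ does not depend on $\alpha$. A single schedule without migration is therefore within a factor $288$ of the optimal $L_\alpha$ norm of the speeds for all $\alpha\ge2$ simultaneously.

\paragraph{Power-heterogeneous processors.} For $P_i(s)=a_is^{\alpha_i}$ with $\alpha_i>1$, the ratio is at most $288^{\alpha}$ with $\alpha=\max\{2,\alpha_1,\dots,\alpha_m\}$. It does not depend on the coefficients $a_i$.

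\paragraph{Online load balancing.} Give every job the window $[0,1]$, and let $\Lambda_i$ be the total size that \ls\ assigns to processor $i$. By convexity, $\sum_iP_i(\Lambda_i)\le E(S)$. Any assignment of jobs to processors yields a feasible schedule whose energy equals its cost $\sum_iP_i(\cdot)$. Hence \ls\ is $288^\alpha$-competitive for load balancing with arbitrary $\alpha$-bounded costs. The choice $P_i(s)=(s/v_i)^\alpha$ recovers the constant ratio of~\cite{IKPS} for the $\ell_\alpha$ norm on machines with speeds $v_i$.

\subsection{Discussion of the competitive ratio}

The base $288$ is the product of three losses. A factor $72$ comes from grouping and dispatching, a factor $2$ from adding the levels, and a factor $2$ from the gap between consecutive levels. We have not optimized these constants, and Theorem~\ref{thm:main} improves on earlier bounds only for very large $\alpha$. The factor $18$ of Lemma~\ref{lem:reject} does not enter the base, which is why a coarse bound on the rejected work suffices.

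The theorem does not extend to unrelated processors, where the size of a job depends on the processor. In that model, online load balancing in the $\ell_\alpha$ norm has a deterministic lower bound of $\Omega(\alpha)$~\cite{AAGKKV}, so immediate dispatch cannot achieve $2^{O(\alpha)}$.

\section{The Extension to a Smaller Base with Migration}

When the processors are identical and jobs may migrate, the levels can be replaced by a single speed that changes over time. Our second algorithm, called \redf, sets this speed from two lower bounds on the optimum. One is the load of the released jobs in intervals around the current time, as in~\cite{BKP}. The other depends on the densities of individual jobs.

A job that waits under EDF needs the other processors to run at least as fast as its own density requires. Speeding up all $m$ processors for one dense job would lose a factor $m$. We therefore reserve a $1/\alpha$ fraction of the processors for the densest jobs. The remaining processors then have to keep up only with a density that at least $m/\alpha$ jobs attain. This loses a factor $O(\alpha)$ and does not change the base. Appendix~\ref{app:mig} contains the algorithm and its analysis.

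\begin{theorem}\label{thm:mig}
Let $\alpha\ge2$, $\beta=\frac{\alpha}{\alpha-1}$ and $K=1+2.8\beta$. On any number of identical processors with migration, \redf\ has competitive ratio at most
\[
K^\alpha\,(\alpha\beta+2\beta^\alpha+1)\le4(\alpha+11)\cdot3.8^\alpha.
\]
The left-hand side is smaller than $\alpha^\alpha$ for every $\alpha\ge7$.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{AAG} S.~Albers, A.~Antoniadis, and G.~Greiner. On multi-processor speed scaling with migration. \emph{Journal of Computer and System Sciences}, 81(7), 2015. Preliminary version in SPAA 2011.

\bibitem{ABLLS} S.~Albers, E.~Bampis, D.~Letsios, G.~Lucarelli, and R.~Stotz. Scheduling on power-heterogeneous processors. \emph{Information and Computation}, 257, 2017.

\bibitem{AMS} S.~Albers, F.~M\"uller, and S.~Schmelzer. Speed scaling on parallel processors. In \emph{SPAA}, 2007.

\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{Journal of the ACM}, 44(3), 1997.

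\bibitem{AAGKKV} B.~Awerbuch, Y.~Azar, E.~Grove, M.-Y.~Kao, P.~Krishnan, and J.~Vitter. Load balancing in the $L_p$ norm. In \emph{FOCS}, 1995.

\bibitem{BPSW} E.~Balkanski, N.~Perivier, C.~Stein, and H.-T.~Wei. Energy-efficient scheduling with predictions. arXiv:2402.17143, 2024.

\bibitem{BMRS} \'E.~Bamas, A.~Maggiori, L.~Rohwedder, and O.~Svensson. Learning augmented energy minimization via speed scaling. In \emph{NeurIPS}, 2020.

\bibitem{BCKP} N.~Bansal, H.-L.~Chan, D.~Katz, and K.~Pruhs. Improved bounds for speed scaling in devices obeying the cube-root rule. \emph{Theory of Computing}, 8:209--229, 2012.

\bibitem{BKP} N.~Bansal, T.~Kimbrel, and K.~Pruhs. Speed scaling to manage energy and temperature. \emph{Journal of the ACM}, 54(1), 2007.

\bibitem{BW} P.~Bell and P.~Wong. Multiprocessor speed scaling for jobs with arbitrary sizes and deadlines. \emph{Journal of Combinatorial Optimization}, 29, 2015.

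\bibitem{CLT} H.-L.~Chan, T.-W.~Lam, and K.-K.~To. Nonmigratory online deadline scheduling on multiprocessors. \emph{SIAM Journal on Computing}, 34(3), 2005.

\bibitem{DK} N.~Devanur and J.~Kulkarni. A unified rounding algorithm for unrelated machines scheduling problems. In \emph{SPAA}, 2018.

\bibitem{GNS} G.~Greiner, T.~Nonner, and A.~Souza. The bell is ringing in speed-scaled multiprocessor scheduling. In \emph{SPAA}, 2009.

\bibitem{GKP} A.~Gupta, R.~Krishnaswamy, and K.~Pruhs. Online primal-dual for non-linear optimization with applications to speed scaling. arXiv:1109.5931, 2011.

\bibitem{HL} G.~H.~Hardy and J.~E.~Littlewood. A maximal theorem with function-theoretic applications. \emph{Acta Mathematica}, 54, 1930.

\bibitem{Horn} W.~Horn. Some simple scheduling algorithms. \emph{Naval Research Logistics Quarterly}, 21, 1974.

\bibitem{IKPS} S.~Im, N.~Kell, D.~Panigrahi, and M.~Shadloo. Online load balancing on related machines. In \emph{STOC}, 2018. arXiv:1709.10455.

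\bibitem{KP} P.~Kling and P.~Pietrzyk. Profitable scheduling on multiple speed-scalable processors. arXiv:1209.3868, 2012.

\bibitem{MZ} N.~Megow and B.~Zondervan. The power of migration on identical machines is two. arXiv:2611.12034, 2026.

\bibitem{PSTW} C.~Phillips, C.~Stein, E.~Torng, and J.~Wein. Optimal time-critical scheduling via resource augmentation. \emph{Algorithmica}, 32(2), 2002.

\bibitem{YDS} F.~Yao, A.~Demers, and S.~Shenker. A scheduling model for reduced CPU energy. In \emph{FOCS}, 1995.

\end{thebibliography}

\appendix

\section{An exponential ratio is necessary}\label{app:lower}

Bansal, Chan, Katz and Pruhs~\cite{BCKP} proved that no deterministic online algorithm for one processor with power $s^\alpha$ has competitive ratio below $e^{\alpha-1}/\alpha$. A routine averaging argument transfers this bound to $m$ processors.

\begin{proposition}\label{prop:lower}
For every $m\ge1$, no online algorithm for $m$ identical processors has competitive ratio below $e^{\alpha-1}/\alpha$, even with migration and randomization.
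\end{proposition}

\begin{proof}
Suppose that an algorithm $\mathcal A$ for $m$ processors is $\gamma$-competitive in expectation. Given an instance for one processor with optimal energy $\OPT_1$, present $m$ copies of each job to $\mathcal A$. The new instance has optimal energy at most $m\cdot\OPT_1$. On the single processor, run each job at $1/m$ times the expected total speed that $\mathcal A$ gives to its copies. This is a deterministic online algorithm that meets all deadlines. By convexity, its energy is at most $1/m$ times the expected energy of $\mathcal A$, and hence at most $\gamma\cdot\OPT_1$.
\end{proof}

\section{Missing analysis from Section 3}\label{app:missing}

\noindent\textbf{Lemma~\ref{lem:sum}.} \emph{The schedule $S$ of \ls\ satisfies $E(S)\le2^\alpha\,72^{\alpha-1}\sum_k\mu_kW_k$.}

\begin{proof}
Consider a time $t$ at which processor $i$ is working, and let $k$ be the highest level with $s_{i,k}(t)>0$. By~\eqref{eq:cap}, the speed of the processor is at most $72\sum_{k'\le k}c_{i,k'}\le144c_{i,k}$. By~\eqref{eq:growth} and~\eqref{eq:cap}, its power is at most
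\[
144^\alpha P_i(c_{i,k})=144^\alpha\mu_kc_{i,k}=2^\alpha\,72^{\alpha-1}\mu_k\,s_{i,k}(t).
\]
The lemma follows by integrating over $t$ and summing over $i$, since $\sum_i\int s_{i,k}(t)\dt=W_k$.
\end{proof}

\noindent\textbf{Lemma~\ref{lem:feas}.} \emph{The set $X$ of jobs assigned to processor $i$ at level $k$ satisfies $\peak(X)\le72c_{i,k}$.}

\begin{proof}
We omit $k$ from the notation and assume $X\neq\emptyset$. Let $G$ be the group of $i$, let $\Gamma$ be its total capacity, and let $c_{\min}$ be its smallest capacity. Let $A$ be the set of jobs accepted for $G$. We have $\peak(A)\le9\Gamma$, and by (T1) every job of $A$ has density at most $2c_{\min}$.

We first show that, among any $n$ consecutive jobs of $A$ within one class, processor $i$ receives at most
\begin{equation}\label{eq:rr}
c_i\Bigl(\frac n\Gamma+\frac2{c_{\min}}\Bigr)
\end{equation}
jobs. Give each processor $i'\in G$ tokens with values $1/c_{i'},2/c_{i'},\dots$. Line 6 assigns each job of the class to the owner of an unused token of smallest value. Let the first and last of the $n$ jobs use tokens of values $y$ and $y+T$. Processor $i$ has at most $c_iT+1$ tokens with values in $[y,y+T]$. Every token with a value in $(y,y+T)$ is used by one of the $n$ jobs, and each $i'\in G$ has at least $c_{i'}T-1$ such tokens. Hence $n\ge\Gamma T-|G|$. Since $\Gamma\ge|G|c_{\min}$, we get $T\le n/\Gamma+1/c_{\min}$. This proves~\eqref{eq:rr}, because $1\le c_i/c_{\min}$.

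Now fix an interval $I=[a,a+\ell]$. The sums below range over the classes $Q=(\sigma,\tau)$ that contain a job of $X$ with its window in $I$. Each such class has $2^\tau\le\ell$. Let $p_Q<2^{\sigma+1}$ be the largest size of such a job in $Q$. Let $n_Q$ be the number of jobs of $A$ in class $Q$ that are released in $[a,a+\ell-2^\tau]$. These jobs are consecutive within the class, and they include every job of $X$ in $Q$ whose window lies in $I$. By~\eqref{eq:rr},
\begin{equation}\label{eq:load}
w(X,I)\le\frac{c_i}\Gamma\sum_Qp_Qn_Q+\frac{2c_i}{c_{\min}}\sum_Qp_Q.
\end{equation}
Each job counted by $n_Q$ has size at least $2^\sigma>p_Q/2$. Its window is shorter than $2^{\tau+1}$ and so lies in $[a,a+2\ell]$. Therefore
\[
\sum_Qp_Qn_Q\le2\,w(A,[a,a+2\ell])\le36\Gamma\ell.
\]

For the second sum, observe that numbers at most $M$ that lie in distinct ranges $[2^z,2^{z+1})$, $z\in\mathbb Z$, add up to at most $3M$. Indeed, if the largest one lies in $[2^z,2^{z+1})$, then the others add up to at most $2^{z+1}\le2M$. Let $\ell_\tau$ be the length of the longest window inside $I$ among the jobs of $X$ whose class has second coordinate $\tau$. For fixed $\tau$, the numbers $p_Q$ lie in distinct ranges and are at most $2c_{\min}\ell_\tau$, so they add up to at most $6c_{\min}\ell_\tau$. The numbers $\ell_\tau$ lie in distinct ranges and are at most $\ell$, so they add up to at most $3\ell$. Thus $\sum_Qp_Q\le18c_{\min}\ell$, and~\eqref{eq:load} gives $w(X,I)\le36c_i\ell+36c_i\ell=72c_i\ell$.
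\end{proof}

\section{The Extension with Migration (Full version)}\label{app:mig}

In this appendix the processors are identical. Recall that $\beta=\frac\alpha{\alpha-1}$ and $K=1+2.8\beta$.

\paragraph{Algorithm description.} Let $\J_{\le t}$ be the set of jobs released by time $t$. A job is \emph{pending} if it is released and unfinished. Define
\[
\rho_j(t)=\frac{p_j}{\max\{t,d_j\}-r_j}\quad\text{for }t\ge r_j,\qquad\rho_j(t)=0\quad\text{for }t<r_j.
\]
Thus $\rho_j$ equals $\delta_j$ during the window of $j$ and decays afterwards. The algorithm computes
\[
v(t)=\sup_{I\ni t}\frac{w(\J_{\le t},I)}{m|I|},\qquad h(t)=\Bigl(\frac\alpha m\sum_j\rho_j(t)^\alpha\Bigr)^{1/\alpha},\qquad\lambda(t)=\max\{v(t),h(t)\}.
\]
These quantities depend only on the jobs released so far. The algorithm designates $q=\lceil m/\alpha\rceil-1$ processors as \emph{reserved} and the other $m'=m-q$ as \emph{shared}. Note that
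\begin{equation}\label{eq:q}
q+1\ge m/\alpha\qquad\text{and}\qquad m'\ge m/\beta.
\end{equation}

\begin{algorithm}[H]
\caption{EDF with Reserved Processors (\redf)}
\begin{algorithmic}[1]
\STATE \textbf{at} each time $t$ \textbf{do}
\STATE \quad place the $q$ densest pending jobs on the reserved processors
\STATE \quad run each such job $j$ at speed $K\max\{\lambda(t),\delta_j\}$
\STATE \quad among the other pending jobs, place the $m'$ with the earliest deadlines on the shared processors
\STATE \quad run each of them at speed $K\lambda(t)$
\end{algorithmic}
\end{algorithm}

If there are fewer jobs than processors in Line 2 or Line 4, the spare processors are idle. Ties are broken in a fixed order, so the placement changes only when a job is released or finished.

\paragraph{Analysis.} The first lemma bounds the work that has to be done in an interval $[a,b]$. It accounts both for the jobs whose windows lie inside the interval and for up to $m$ jobs carried into it. The logarithmic integral in its proof comes from the feasibility argument of~\cite{BKP}.

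\begin{lemma}\label{lem:demand}
Let $a<b$, and let $Y$ be a set of at most $m$ jobs with $r_j<a<d_j\le b$. Then
\[
w(\J,[a,b])+\sum_{j\in Y}\delta_j(d_j-a)\le2.8\,m\int_a^b\lambda(t)\dt.
\]
\end{lemma}

\begin{proof}
Let $\ell=b-a$ and $\theta=5/4$. For $t\in[a,b)$, put
\[
y(t)=\min\{e^\theta(b-t),\ell\}\qquad\text{and}\qquad\omega(t)=\frac{y(t)}{\theta(b-t)}.
\]
Then $\omega(t)\le e^\theta/\theta<2.8$. Splitting the integral at $b-t=e^{-\theta}\ell$ gives $\int_a^b\omega(t)\dt=(1+\theta)\ell/\theta=1.8\ell$. So the function $2.8-\omega$ is nonnegative and has integral $\ell$ over $[a,b]$.

The interval $[b-y(t),b]$ contains $t$, so $w(\J_{\le t},[b-y(t),b])\le m\lambda(t)y(t)$. A job $j$ with $I_j\subseteq[a,b]$ is counted on the left whenever $r_j\le t\le b-e^{-\theta}(b-r_j)$. The integral of $1/(b-t)$ over this range of $t$ is $\theta$. Therefore
\begin{equation}\label{eq:inside}
w(\J,[a,b])\le\int_a^b\frac{w(\J_{\le t},[b-y(t),b])}{\theta(b-t)}\dt\le m\int_a^b\omega(t)\lambda(t)\dt.
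\end{equation}

For $j\in Y$ and $t\in[a,b]$, we have
\[
\delta_j(d_j-a)=p_j\,\frac{d_j-a}{d_j-r_j}\le p_j\,\frac{b-a}{b-r_j}\le\ell\,\rho_j(t).
\]
Since $|Y|\le m$, H\"older's inequality gives $\sum_{j\in Y}\rho_j(t)\le m\bigl(\frac1m\sum_j\rho_j(t)^\alpha\bigr)^{1/\alpha}\le m\lambda(t)$. Hence $\sum_{j\in Y}\delta_j(d_j-a)\le m\ell\lambda(t)$ for every $t\in[a,b]$. Averaging this inequality with weight $(2.8-\omega(t))/\ell$ yields
\[
\sum_{j\in Y}\delta_j(d_j-a)\le m\int_a^b(2.8-\omega(t))\lambda(t)\dt.
\]
Adding~\eqref{eq:inside} completes the proof.
\end{proof}

The next proof adapts the busy-interval argument for EDF~\cite{PSTW} to speeds that change over time.

\begin{lemma}\label{lem:edf}
\redf\ meets every deadline.
\end{lemma}

\begin{proof}
Suppose that $b$ is the earliest missed deadline, and let $H$ be the set of jobs with deadline at most $b$. At any time $t<b$, every pending job $j$ is within its window, so $\rho_j(t)=\delta_j$. If $j$ is not on a reserved processor, then $q$ other pending jobs are at least as dense. In that case $(q+1)\delta_j^\alpha\le\sum_{j'}\rho_{j'}(t)^\alpha$, and~\eqref{eq:q} gives $\delta_j\le h(t)\le\lambda(t)$.

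Call a time $t<b$ \emph{full} if all $m'$ shared processors run jobs of $H$. At a time that is not full, every pending job of $H$ is running, so there are at most $m$ of them. Define
\[
\varphi(t)=\begin{cases}-\lambda(t)&\text{if $t$ is full,}\\(K-1)\lambda(t)&\text{otherwise,}\end{cases}\qquad\Phi(t)=\int_0^t\varphi(u)\,\mathrm du.
\]
We claim that every pending job $j\in H$ is processed at rate at least $\delta_j+\varphi(t)$. On a reserved processor, its rate is $K\max\{\lambda(t),\delta_j\}\ge\delta_j+(K-1)\lambda(t)$. Otherwise $\delta_j\le\lambda(t)$. Then $\delta_j+\varphi(t)\le0$ at full times, and at other times the job runs at rate $K\lambda(t)\ge\delta_j+\varphi(t)$. This proves the claim. Consequently, a job $j\in H$ that is unfinished at a time $t\in[r_j,b]$ has received at least
\begin{equation}\label{eq:progress}
\delta_j(t-r_j)+\Phi(t)-\Phi(r_j)
\end{equation}
units of work by then.

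Let $a$ be the earliest point at which $\Phi$ attains its maximum over $[0,b]$. Applying~\eqref{eq:progress} at time $b$ to a job $j$ that misses the deadline $b$ gives $\Phi(b)<\Phi(r_j)$. So $\Phi(b)<\Phi(a)$ and $a<b$.

Let $Y$ be the set of jobs of $H$ that are released before $a$ and unfinished at $a$. Each $j\in Y$ has $d_j>a$. By~\eqref{eq:progress} and the choice of $a$, it has at most $\delta_j(d_j-a)$ units of work left at time $a$. Moreover, $|Y|\le m$. This is clear if $a=0$. If $a>0$, there are times arbitrarily close before $a$ that are not full, since otherwise $\Phi$ would be nonincreasing just before $a$. All jobs of $Y$ are pending at such a time.

By Lemma~\ref{lem:demand}, the jobs of $H$ can thus receive at most $2.8\,m\int_a^b\lambda(t)\dt$ units of work during $[a,b]$. Let $F$ be the set of full times in $[a,b)$. The inequality $\Phi(b)<\Phi(a)$ says that $K\int_F\lambda(t)\dt>(K-1)\int_a^b\lambda(t)\dt$. By~\eqref{eq:q}, the work that the shared processors perform on $H$ during $F$ is
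\[
m'K\int_F\lambda(t)\dt>m'(K-1)\int_a^b\lambda(t)\dt\ge2.8\,m\int_a^b\lambda(t)\dt,
\]
which is a contradiction.
\end{proof}

To bound the energy we use the Hardy--Littlewood maximal inequality~\cite{HL}, as in~\cite{BKP}. For a function $f\ge0$ on $\mathbb R$, let $M^+f(t)$ and $M^-f(t)$ be the suprema of the averages of $f$ over intervals that start at $t$ and that end at $t$, respectively. The inequality states that $\int(M^\pm f)^\alpha\le\beta^\alpha\int f^\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:mig}]
The schedule $S$ of \redf\ is feasible by Lemma~\ref{lem:edf}. Its power at time $t$ is at most $K^\alpha\bigl(m\lambda(t)^\alpha+\sum_{j:\,t\in I_j}\delta_j^\alpha\bigr)$. Writing $D=\sum_j\delta_j^\alpha|I_j|$, we obtain
\[
E(S)\le K^\alpha\Bigl(m\int v(t)^\alpha\dt+m\int h(t)^\alpha\dt+D\Bigr).
\]
A job runs on one processor at a time, so by convexity every feasible schedule spends at least $\delta_j^\alpha|I_j|$ on job $j$. Hence $D\le\OPT$. Direct integration gives $\int\rho_j(t)^\alpha\dt=\beta\,\delta_j^\alpha|I_j|$, so $m\int h(t)^\alpha\dt=\alpha\beta D\le\alpha\beta\,\OPT$.

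Let $f=\frac1m\sum_is_i^*$. By convexity, $m\int f^\alpha\le\OPT$. Every interval $I$ satisfies $w(\J,I)\le m\int_If$. The average of $f$ over an interval containing $t$ is a convex combination of its averages over the parts to the left and to the right of $t$. Therefore $v\le\max\{M^+f,M^-f\}$, and $m\int v(t)^\alpha\dt\le2\beta^\alpha\,\OPT$. Altogether,
\[
E(S)\le K^\alpha(\alpha\beta+2\beta^\alpha+1)\,\OPT.
\]

Finally, $K\le3.8\beta$ and $\alpha\beta=\alpha+\beta$, and both $\beta$ and $\beta^\alpha$ decrease with $\alpha$. For $\alpha\ge2$ we have $\beta\le2$ and $\beta^\alpha\le4$, so the ratio is at most $4(\alpha+11)\cdot3.8^\alpha$. For $\alpha\ge7$ we have $K\le4.27$, $\beta\le7/6$ and $\beta^\alpha\le3$, so the ratio is at most $(\alpha+9)\cdot4.27^\alpha$. This is smaller than $\alpha^\alpha$, because $(\alpha/4.27)^\alpha\ge1.63^\alpha>\alpha+9$ in this range.
\end{proof}

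\end{document}
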